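# A short proof of global existence for the nonlinear Vlasov–Fokker–Planck equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choi, Hwang and Yoo proved that the Vlasov–Fokker–Planck equation with self-consistent velocity and temperature has global weak solutions on the torus for large data. These solutions conserve mass, momentum and energy and satisfy the $H$-theorem. We give a short, self-contained proof of this theorem. Our approximate solutions come from an explicit recursion that alternates Mehler's formula with an implicit Euler step for free transport. They satisfy the conservation laws and the entropy inequality exactly, and only one limit is taken. A brief supplement removes the assumption that the initial datum is bounded.

## 1. The theorem

Let $N\ge1$, $\mathbb T^N=\mathbb R^N/\mathbb Z^N$ and $\Omega=\mathbb T^N\times\mathbb R^N$. Write
$$
\langle g,\psi\rangle=\iint_\Omega g\psi\,dx\,dv,\qquad H(g)=\iint_\Omega g\log g\,dx\,dv,\qquad w(v)=(1+|v|^2)^{1/2}.
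$$
For $g=g(v)\ge0$, define the density, mean velocity and temperature by
$$
\rho_g=\int g\,dv,\qquad \rho_gu_g=\int vg\,dv,\qquad N\rho_g\theta_g=\int|v-u_g|^2g\,dv,
$$
with $u_g=0$ and $\theta_g=0$ if $\rho_g=0$. Set
$$
L_g\varphi=\theta_g\Delta_v\varphi+(u_g-v)\cdot\nabla_v\varphi .
$$
For functions that also depend on $(t,x)$, these definitions apply at each $(t,x)$. The equation is
$$
\partial_tf+v\cdot\nabla_xf=\nabla_v\cdot\big(\theta_f\nabla_vf+(v-u_f)f\big),\qquad f(0)=f_0 .
$$
Call a function $g$ on $\mathbb R^N$ or on $\Omega$ *admissible* if $g\ge0$ and $(w^3+|\log g|)g$ is integrable.

**Theorem 1.** *Let $f_0$ be admissible and bounded on $\Omega$. There is a measurable $f\ge0$ on $[0,\infty)\times\Omega$ such that*
$$
\langle f_0,\phi(0)\rangle+\int_0^T\langle f,\ \partial_t\phi+v\cdot\nabla_x\phi+L_f\phi\rangle\,dt=0 \tag{1}
$$
*for all $T>0$ and all $\phi\in C_c^2([0,T]\times\Omega)$ with $\phi(T)=0$. Moreover, for every $t\ge0$,*
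$$
\|f(t)\|_\infty\le e^{Nt}\|f_0\|_\infty, \tag{2}
$$
$$
\langle f(t),w^3\rangle\le e^{C_Nt}\langle f_0,w^3\rangle, \tag{3}
$$
$$
\langle f(t),(1,v,|v|^2)\rangle=\langle f_0,(1,v,|v|^2)\rangle, \tag{4}
$$
$$
H(f(t))\le H(f_0). \tag{5}
$$

This contains all of Theorem 1.1 of Choi, Hwang and Yoo [4], with the same hypotheses and the same notion of weak solution. Their $L^1\cap L^\infty$ bound follows from (2) and (4).

### Earlier work

Carlen and Gangbo [3] constructed conservative solutions on the torus for $L^2$ data with finite entropy and six velocity moments (see the account in [5, §1]). They split transport from collisions and performed each collision step by steepest descent in the Wasserstein metric.

Choi, Hwang and Yoo [4] reached three moments, for bounded data, by regularizing the coefficients.

Choi and Song [5] treated data with only finite mass, energy and entropy in bounded domains, with inflow or partially absorbing boundaries, and obtained energy and entropy inequalities. Their proof uses linear kinetic theory, Schaefer's fixed point theorem, renormalization, velocity averaging and a compactness principle based on weighted Fisher information. Song [12] reviews these three results.

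### What is new

The main contribution is the proof. It combines an explicit conservative scheme with a direct averaging estimate for that scheme.

| Task | In [4] | Here |
|---|---|---|
| Approximate solutions | Two regularization parameters, an iteration, linear existence theory, the Feynman–Kac formula, weighted $H^1$ estimates | One explicit recursion |
| Third moment | Estimates for mollified coefficients, using a quoted lemma | The Taylor expansion that also gives consistency |
| Compactness | Dissipation and flux estimates, then a quoted averaging lemma | Lemma 2, proved in full |
| Conservation and entropy | Recovered after three successive limits, using lower bounds on the temperature | Exact at every step |

No theorem about partial differential equations is quoted. We use only Jensen's inequality, Taylor's formula, Plancherel's theorem and textbook facts about compactness and approximation.

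Several underlying ideas are known.

- Splitting was applied to this equation in [3], and to other kinetic equations in, for example, [2, 6].
- The collision step is the classical Mehler formula. Ornstein–Uhlenbeck updates with frozen moments also appear in particle methods [11].
- Lemma 2 is a velocity averaging lemma in the sense of [8]. Its proof adapts the dyadic decomposition of [7] and the damped integration along rays of [10]. Other time-discrete averaging lemmas appear in [1, 9].
- The vacuum set is handled by dominated convergence, as in [4].

## 2. The scheme

Fix a time step $h\in(0,1]$ and put $a=e^{-h}$. In this section, constants depend only on $N$.

The inequality $s\log s-s+1\ge0$, with $s=ge^{|v|^2}$, gives
$$
g\log g+(|v|^2-1)g+e^{-|v|^2}\ge0\qquad(g\ge0). \tag{6}
$$
Thus the negative part of $g\log g$ is integrable whenever $g$ has finite mass and energy.

### The collision step

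Let $g$ be admissible on $\mathbb R^N$, and drop the subscripts from $\rho_g,u_g,\theta_g$. If $\rho=0$, set $Qg=0$. Otherwise $\theta>0$, since an integrable function cannot concentrate at a point. Let $G_{b,\sigma}$ be the Gaussian density with mean $b$ and covariance $\sigma I$, and set
$$
Qg(v')=\int K(v,v')g(v)\,dv,\qquad K(v,\cdot)=G_{u+a(v-u),\,(1-a^2)\theta}.
$$
Equivalently, let $V$ have density $g/\rho$ and let $Z$ be an independent standard Gaussian vector. Then $Qg/\rho$ is the density of
$$
V'=u+a(V-u)+\sqrt{(1-a^2)\theta}\;Z .
$$

For $\varphi\in C^3(\mathbb R^N)$ put
$$
[\varphi]=\max_{1\le j\le3}\ \sup_v\ w(v)^{j-3}|\nabla^j\varphi(v)| .
$$
Note that $[w^3]<\infty$ and that $[\varphi]\le\max_{1\le j\le3}\|\nabla^j\varphi\|_\infty$.

**Lemma 1.** *If $g$ is admissible on $\mathbb R^N$, then so is $Qg$, and:*

(a) *$Qg$ has the same mass, momentum and energy as $g$.*

(b) *$\|Qg\|_\infty\le e^{Nh}\|g\|_\infty$.*

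(c) *$\int Qg\log Qg\le\int g\log g$.*

(d) *If $[\varphi]<\infty$, then*
$$
\Big|\int(Qg-g)\varphi-h\int gL_g\varphi\Big|\le Ch^{3/2}[\varphi]\int w^3g, \tag{7}
$$
$$
\Big|\int(Qg-g)\varphi\Big|\le Ch[\varphi]\int w^3g . \tag{8}
$$

*Proof.* Assume $\rho>0$.

(a) We have $\mathbb EV'=u$ and $\mathbb E|V'-u|^2=a^2N\theta+(1-a^2)N\theta=N\theta$.

(b) A change of variables gives $\int K(v,v')\,dv=a^{-N}=e^{Nh}$.

(c) Let $G=G_{u,\theta}$. If $V$ has density $G$, then so does $V'$. Hence $K(v,v')G(v)\,dv/G(v')$ is a probability measure for each $v'$. Jensen's inequality for $s\log s$, applied to $g/G$, gives
$$
Qg(v')\log\frac{Qg(v')}{G(v')}\le\int K(v,v')\,g(v)\log\frac{g(v)}{G(v)}\,dv .
$$
Integrate in $v'$. Since $\log G$ is a linear combination of $1,v_1,\dots,v_N,|v|^2$, the terms containing $\log G$ cancel by (a).

(d) We have $\int Qg\,\varphi=\int g(v)\,\mathbb E\varphi(v+Y)\,dv$, where
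$$
Y=(1-a)(u-v)+\sqrt{(1-a^2)\theta}\;Z .
$$
Put $r=w(v)+|u|+\sqrt\theta$. Since $1-a=h+O(h^2)$ and $1-a^2=2h+O(h^2)$,
$$
\mathbb EY=h(u-v)+O(h^2r),\qquad \mathbb E\,Y\otimes Y=2h\theta I+O(h^2r^2),\qquad \mathbb E|Y|^3=O(h^{3/2}r^3).
$$
Also $|\nabla\varphi(v)|\le[\varphi]r^2$, $|\nabla^2\varphi(v)|\le[\varphi]r$ and $\|\nabla^3\varphi\|_\infty\le[\varphi]$. Therefore $|L_g\varphi(v)|\le C[\varphi]r^3$, and Taylor's formula gives
$$
|\mathbb E\varphi(v+Y)-\varphi(v)-hL_g\varphi(v)|\le Ch^{3/2}[\varphi]r^3 .
$$
By Jensen's inequality, $(|u|^2+N\theta)^{3/2}=(\mathbb E|V|^2)^{3/2}\le\mathbb E|V|^3$. Hence $\int r^3g\le C\int w^3g$, and integration against $g$ proves (7) and (8).

Finally, $V'$ has a finite third moment, so $Qg$ is admissible by (c) and (6). ∎

For functions on $\Omega$, we apply $Q$ at almost every $x$. The explicit formula shows that the result is measurable.

### The transport step

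For $g$ admissible on $\Omega$, set
$$
Rg(x,v)=\int_0^\infty e^{-s}g(x-shv,v)\,ds .
$$
This is an average over measure-preserving maps that leave $v$ unchanged. Thus $R$ preserves nonnegativity and all total velocity moments, and it does not increase the $L^\infty$ norm. By Jensen's inequality, it does not increase $H$.

The operator $R$ is the resolvent $(1+hv\cdot\nabla_x)^{-1}$, in the sense that
$$
\langle Rg,\ \psi-hv\cdot\nabla_x\psi\rangle=\langle g,\psi\rangle\qquad(\psi\in C_c^\infty(\Omega)).
$$
Indeed, the left side equals $\big\langle g,-\int_0^\infty\frac{d}{ds}\big(e^{-s}\psi(x+shv,v)\big)\,ds\big\rangle$.

### The approximate solutions

Define
$$
f^0=f_0,\qquad f^n=RQf^{n-1},\qquad f_h(t)=f^{\lceil t/h\rceil}.
$$
By Lemma 1, with $\varphi=w^3$ in (8), and by the properties of $R$,
$$
\begin{gathered}
0\le f^n\le e^{Nnh}\|f_0\|_\infty,\qquad \langle f^n,w^3\rangle\le e^{C_Nnh}\langle f_0,w^3\rangle,\\
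\langle f^n,(1,v,|v|^2)\rangle=\langle f_0,(1,v,|v|^2)\rangle,\qquad H(f^n)\le H(f_0).
\end{gathered} \tag{9}
$$
In particular, $f_h(t)$ is bounded in $L^2(\Omega)$, uniformly in $h$ and locally uniformly in $t$. The scheme satisfies
$$
\langle f^n,\ \psi-hv\cdot\nabla_x\psi\rangle=\langle Qf^{n-1},\psi\rangle\qquad(\psi\in C_c^\infty(\Omega)). \tag{10}
$$
This identity is the reason for using $R$ in place of exact transport. It is a transport equation at the grid times, which are the times at which the collision step evaluates the moments.

## 3. Velocity averages

From now on, constants may depend on $N$, $T$, $f_0$ and fixed test functions, but not on $h$, $n$, $\varepsilon$ or $\lambda$.

Fix a smooth even probability density $\eta$ supported in $\{|x|<1/2\}$. For $0<\varepsilon\le1$, regard $\eta_\varepsilon=\varepsilon^{-N}\eta(\cdot/\varepsilon)$ as a function on $\mathbb T^N$. The symbol $*$ denotes convolution in $x$.

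**Lemma 2.** *Let $T>0$, $\varphi\in C_c^\infty(\mathbb R^N)$ and $m_h=\int f_h\varphi\,dv$. For all $h,\varepsilon\in(0,1]$,*
$$
\|m_h-\eta_\varepsilon*m_h\|_{L^1((0,T)\times\mathbb T^N)}\le C\varepsilon^{1/9}.
$$

*Proof.* Let $M=\lceil T/h\rceil$, $m^n=\int f^n\varphi\,dv$ and $\kappa=\eta_{\varepsilon/2}-\eta_\varepsilon$. It suffices to prove
$$
S:=h\sum_{n=1}^M\|\kappa*m^n\|_{L^1(\mathbb T^N)}\le C\varepsilon^{1/9}, \tag{11}
$$
because the lemma then follows by summing over the scales $\varepsilon,\varepsilon/2,\varepsilon/4,\dots$. We prove (11) by duality.

*Test functions.* Let $\zeta_n=\operatorname{sign}(\kappa*m^n)$ for $1\le n\le M$, and let $\zeta_n=0$ for $n>M$. For $s\ge0$, put
$$
z_n(s,x)=\sum_{j\ge0}e^{-s/h}\frac{(s/h)^j}{j!}\,\zeta_{n+j}(x).
$$
Then
$$
|z_n|\le1,\qquad z_n(0)=\zeta_n,\qquad h\,\partial_sz_n=z_{n+1}-z_n .
$$
For $\lambda>0$, define
$$
\Psi_n(x,v)=\varphi(v)\int_0^\infty e^{-\lambda s}(\kappa*z_n)(s,x+sv)\,ds .
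$$
These functions belong to $C_c^\infty(\Omega)$, and $\Psi_{M+1}=0$. Integrating the $s$-derivative of the integrand over $(0,\infty)$ gives
$$
h\,\varphi\,(\kappa*\zeta_n)=h\lambda\Psi_n+(\Psi_n-hv\cdot\nabla_x\Psi_n)-\Psi_{n+1}.
$$
Pair this with $f^n$, use (10), and sum over $n$. Since $\kappa$ is even, we obtain
$$
S=h\sum_{n=1}^M\lambda\langle f^n,\Psi_n\rangle+\sum_{n=1}^M\langle Qf^{n-1}-f^{n-1},\Psi_n\rangle+\langle f_0,\Psi_1\rangle . \tag{12}
$$

*The last two terms.* We have $\|\nabla_x^j(\kappa*z_n)\|_\infty\le C\varepsilon^{-j}$ for $0\le j\le3$. Hence
$$
\max_{0\le j\le3}\|\nabla_v^j\Psi_n\|_\infty\le C\int_0^\infty e^{-\lambda s}(1+s/\varepsilon)^3\,ds\le C(\lambda^{-1}+\lambda^{-4}\varepsilon^{-3}).
$$
Apply (8) at each $x$, and use (9) and $Mh\le T+1$. This bounds the last two terms of (12) by $C(\lambda^{-1}+\lambda^{-4}\varepsilon^{-3})$.

*The first term.* The $k$-th Fourier coefficient of $\Psi_n(\cdot,v)$ is $\varphi(v)\hat\kappa(k)\beta_k(k\cdot v)$, where
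$$
\beta_k(\xi)=\int_0^\infty e^{-\lambda s}\hat z_n(s,k)\,e^{2\pi is\xi}\,ds .
$$
For $k\ne0$, integrate first in the direction of $k$. The compact support of $\varphi$ and Plancherel's theorem on $\mathbb R$ give
$$
\int\varphi(v)^2|\beta_k(k\cdot v)|^2\,dv\le\frac C{|k|}\int_{\mathbb R}|\beta_k|^2\,d\xi=\frac C{|k|}\int_0^\infty e^{-2\lambda s}|\hat z_n(s,k)|^2\,ds .
$$
The kernel $\kappa$ has integral zero, has $L^1$ norm at most $2$, and is supported in $\{|x|\le\varepsilon/2\}$. Therefore $|\hat\kappa(k)|\le\min(2,2\pi\varepsilon|k|)$. In particular, $\hat\kappa(0)=0$ and $|\hat\kappa(k)|^2\le4\pi\varepsilon|k|$. Since $\sum_k|\hat z_n(s,k)|^2\le1$, summation over $k$ gives
$$
\|\Psi_n\|_{L^2(\Omega)}^2\le C\varepsilon/\lambda . \tag{13}
$$
The $f^n$ are bounded in $L^2$, so the first term of (12) is at most $C\sqrt{\lambda\varepsilon}$.

Altogether,
$$
S\le C\big(\sqrt{\lambda\varepsilon}+\lambda^{-1}+\lambda^{-4}\varepsilon^{-3}\big).
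$$
The choice $\lambda=\varepsilon^{-7/9}$ proves (11). ∎

## 4. Proof of Theorem 1

### Step 1. A weak limit satisfying (2)–(5)

Let $\psi\in C_c^\infty(\Omega)$. Since $\rho_g|u_g|\le\int|v|g\,dv$ and $N\rho_g\theta_g\le\int|v|^2g\,dv$, we have
$$
\int g\,|L_g\psi|\,dv\le C\int w^2g\,dv . \tag{14}
$$
By (10), (7) and (9), for $nh\le T+1$,
$$
\langle f^n-f^{n-1},\psi\rangle=h\langle f^n,v\cdot\nabla_x\psi\rangle+h\langle f^{n-1},L_{f^{n-1}}\psi\rangle+O(h^{3/2}).
$$
Each term on the right is $O(h)$. Summing over $n$, we find, uniformly for $t\in[0,T]$,
$$
\langle f_h(t),\psi\rangle=\langle f_0,\psi\rangle+\int_0^t\langle f_h,\ v\cdot\nabla_x\psi+L_{f_h}\psi\rangle\,ds+O(h^{1/2}). \tag{15}
$$
The integrand is bounded uniformly in $h$, so the integrals form an equi-Lipschitz family of functions of $t$.

Apply the Arzelà–Ascoli theorem and a diagonal argument, over $T\in\mathbb N$ and a countable set of $\psi$ that is dense in $L^2(\Omega)$. Together with the $L^2$ bound, this gives a sequence $h\to0$ along which
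$$
f_h(t)\rightharpoonup f(t)\quad\text{in }L^2(\Omega)\quad\text{for every }t\ge0 .
$$
The limit is weakly continuous in $t$, so it has a jointly measurable representative.

Nonnegativity, (2) and (3) follow from (9) by testing against nonnegative bounded functions with compact support. To obtain (4), test against $(1,v,|v|^2)\mathbf 1_{|v|\le A}$ and let $A\to\infty$. The omitted tails are $O(1/A)$, uniformly in $h$, by the third moment bound.

For (5), let $J(g)$ be the integral over $\Omega$ of the left side of (6). On nonnegative $L^2$ functions, $J$ is convex, and it is lower semicontinuous by Fatou's lemma. It is therefore weakly lower semicontinuous. By (4) and (9), $J-H$ takes the same value at $f_h(t)$ and at $f(t)$. Hence
$$
H(f(t))\le\liminf_{h\to0}H(f_h(t))\le H(f_0).
$$

### Step 2. Velocity averages converge strongly

We claim that, for every continuous $\chi$ on $\Omega$ with $|\chi|\le Cw^2$,
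$$
\int f_h\chi\,dv\to\int f\chi\,dv\quad\text{in }L^1((0,T)\times\mathbb T^N). \tag{16}
$$

First let $\chi=\varphi(v)$ with $\varphi\in C_c^\infty(\mathbb R^N)$, and call the two averages $m_h$ and $m$. For fixed $\varepsilon$, weak convergence gives $\eta_\varepsilon*m_h\to\eta_\varepsilon*m$ at every $(t,x)$. These functions are uniformly bounded, so they also converge in $L^1$. By Lemma 2,
$$
\limsup_{h\to0}\|m_h-m\|_{L^1}\le C\varepsilon^{1/9}+\|\eta_\varepsilon*m-m\|_{L^1}.
$$
The right side tends to zero with $\varepsilon$.

It follows that (16) holds for finite sums $\tilde\chi=\sum_i\alpha_i(x)\varphi_i(v)$ with $\alpha_i\in C(\mathbb T^N)$ and $\varphi_i\in C_c^\infty(\mathbb R^N)$. For general $\chi$, the function $\chi/w^3$ vanishes at infinity. By the Stone–Weierstrass theorem, such sums make $\sup|\chi-\tilde\chi|/w^3$ arbitrarily small. The third moment bounds now give (16).

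### Step 3. The nonlinear term

Fix $T>0$ and $\psi\in C_c^\infty(\Omega)$, and set
$$
B_h=\int f_hL_{f_h}\psi\,dv=\theta_{f_h}\int f_h\Delta_v\psi\,dv+u_{f_h}\cdot\int f_h\nabla_v\psi\,dv-\int f_h\,v\cdot\nabla_v\psi\,dv .
$$
Define $B$ in the same way from $f$.

By (16), we may pass to a subsequence along which these three integrals and $\int f_h(1,v,|v|^2)\,dv$ converge almost everywhere. We may also arrange that $\int w^2f_h\,dv$ has an integrable majorant. By (14), so does $B_h$. Consider a point $(t,x)$ of convergence.

- If $\rho_f>0$, then $u_{f_h}\to u_f$ and $\theta_{f_h}\to\theta_f$, so $B_h\to B$.
- If $\rho_f=0$, then $\int w^2f_h\,dv\to\int w^2f\,dv=0$, so $B_h\to0=B$ by (14).

Dominated convergence gives $B_h\to B$ in $L^1((0,T)\times\mathbb T^N)$. Passing to the limit in (15), we obtain
$$
\langle f(t),\psi\rangle=\langle f_0,\psi\rangle+\int_0^t\langle f(s),\ v\cdot\nabla_x\psi+L_{f(s)}\psi\rangle\,ds . \tag{17}
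$$
Since $f$ was fixed in Step 1, this identity holds for all $t\ge0$ and all $\psi\in C_c^\infty(\Omega)$.

### Step 4. Time-dependent test functions

Let $\phi$ be as in Theorem 1, and first replace it by a mollification in $(x,v)$. Take $\psi=\partial_t\phi(t)$ in (17) and integrate over $t\in[0,T]$. Fubini's theorem and the identity $\int_s^T\partial_t\phi\,dt=-\phi(s)$ give (1).

When the mollification is removed, $\phi$ and its derivatives occurring in (1) converge uniformly. Since $(1+|v|+|u_f|+\theta_f)f$ is integrable on $(0,T)\times\Omega$, identity (1) holds for the original $\phi$. This completes the proof of Theorem 1. ∎

## 5. Supplement: unbounded data

This section is not needed for Theorem 1. Choi and Song [5, §1] remark that boundedness of $f_0$ appears essential to the method of [4]. In our proof it can be dropped. The resulting statement covers the initial data of both [3] and [4].

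**Theorem 2.** *For every admissible $f_0$ on $\Omega$, bounded or not, there is a measurable $f\ge0$ satisfying* (1), (3), (4) *and* (5).

*Proof.* The scheme, and every assertion in (9) other than the finite $L^\infty$ bound, need only admissibility. Boundedness was used in two further places: the first term of (12), and the choice of weak topology in Step 1.

Once the $f^n$ have been constructed, freeze the kernels $K$ used at each step, taking the identity operator where the density vanishes. Then $f^n=P_nf_0$, where $P_n$ is linear, positive and mass preserving, and has norm at most $e^{Nnh}$ on $L^\infty$. For $A\ge1$, apply $P_n$ to the decomposition $f_0=\min(f_0,A)+(f_0-A)_+$. For $nh\le T+1$, this gives
$$
f^n=p^n+q^n,\qquad \|p^n\|_2\le C\sqrt A,\qquad \|q^n\|_1=\delta(A):=\iint_\Omega(f_0-A)_+ . \tag{18}
$$

*The first term of (12).* The definition of $\Psi_n$ gives $\lambda\|\Psi_n\|_\infty\le C$. Together with (13) and (18), this yields
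$$
\lambda|\langle f^n,\Psi_n\rangle|\le C\sqrt{A\lambda\varepsilon}+C\delta(A).
$$
Take $\varepsilon=2^{-j}$, $\lambda=\varepsilon^{-7/9}$ and $A=\varepsilon^{-1/9}$. In place of (11), we get
$$
S\le C\big(2^{-j/18}+\delta(2^{j/9})\big).
$$
These bounds are summable in $j$, because
$$
\sum_{j\ge0}\delta(2^{j/9})\le C\iint_\Omega f_0(1+|\log f_0|)<\infty .
$$
Hence $\sup_h\|m_h-\eta_{2^{-j}}*m_h\|_{L^1}\to0$ as $j\to\infty$. This is all that Step 2 requires of Lemma 2.

*The weak limit.* By (18) and the third moment bound, the family $\{f_h(t)\}_h$ is uniformly integrable and tight. By the Dunford–Pettis theorem, it is relatively weakly compact in $L^1(\Omega)$. In Step 1, choose the countable set of test functions to be dense in $C_0(\Omega)$. The diagonal argument then gives $f_h(t)\rightharpoonup f(t)$ in $L^1(\Omega)$ for every $t$. The limit is continuous in time against $C_0(\Omega)$, so it again has a jointly measurable representative.

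The proofs of (3) and (4) used only bounded test functions. The proof of (5) holds with $L^1$ in place of $L^2$. Steps 2–4 use weak convergence only against bounded functions, so they apply as written. ∎

## References

1. F. Bouchut and L. Desvillettes, *Averaging lemmas without time Fourier transform and application to discretized kinetic equations*, Proc. Roy. Soc. Edinburgh Sect. A 129 (1999), 19–36.
2. G. Brigati, G. Carlier and J. Dolbeault, *The fundamental solution of a nonlinear kinetic Fokker–Planck equation*, arXiv:2603.26650.
3. E. A. Carlen and W. Gangbo, *Solution of a model Boltzmann equation via steepest descent in the 2-Wasserstein metric*, Arch. Ration. Mech. Anal. 172 (2004), 21–64.
4. Y.-P. Choi, B.-H. Hwang and Y. Yoo, *Global existence of weak solutions to the nonlinear Vlasov–Fokker–Planck equation*, arXiv:2311.07922.
5. Y.-P. Choi and S. Song, *Global weak solutions to nonlinear kinetic Fokker–Planck equations in bounded domains under physical initial data*, arXiv:2510.06656.
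6. L. Desvillettes and S. Mischler, *About the splitting algorithm for Boltzmann and B.G.K. equations*, Math. Models Methods Appl. Sci. 6 (1996), 1079–1101.
7. R. J. DiPerna, P.-L. Lions and Y. Meyer, *$L^p$ regularity of velocity averages*, Ann. Inst. H. Poincaré Anal. Non Linéaire 8 (1991), 271–287.
8. F. Golse, P.-L. Lions, B. Perthame and R. Sentis, *Regularity of the moments of the solution of a transport equation*, J. Funct. Anal. 76 (1988), 110–125.
9. T. Horsin, S. Mischler and A. Vasseur, *On the convergence of numerical schemes for the Boltzmann equation*, Ann. Inst. H. Poincaré Anal. Non Linéaire 20 (2003), 731–758.
10. P.-E. Jabin and L. Vega, *A real space method for averaging lemmas*, J. Math. Pures Appl. 83 (2004), 1309–1351.
11. P. Jenny, M. Torrilhon and S. Heinz, *A solution algorithm for the fluid dynamic equations based on a stochastic model for molecular motion*, J. Comput. Phys. 229 (2010), 1077–1098.
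12. S. Song, *Weakly inhomogeneous solutions to a nonlinear Vlasov–Fokker–Planck equation in a domain*, arXiv:2606.15585.
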